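\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\Im{\operatorname{Im}}

\title{Uniform Sobolev inequalities and Bochner-Riesz means of negative index: an elementary proof
\footnotetext[1]{2020 {\it Mathematics Subject Classification:} 42B15, 42B20, 47F05.}
\footnotetext[2]{{\it Key words:} uniform Sobolev inequality, Bochner-Riesz mean, resolvent, Carleson-Sj\"olin theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sikora, Yan and Yao on uniform $L^p\to L^q$ bounds for $(P(D)-z)^{-\alpha}$ and for Bochner-Riesz means of order $-\alpha$, in the whole range of that theorem. It uses no oscillatory integral theorem and no stationary phase expansion. In the plane the Carleson-Sj\"olin theory is replaced by H\"older's inequality and the observation that one function of three variables is a sum of logarithmically many bump functions. As an application we recover the restriction type estimates for $P(D)+V$ with small potentials $V$.
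\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns $L^p\to L^q$ bounds, uniform up to the spectrum, for powers of the resolvent of an elliptic operator. We first recall the result and its known proofs, and then explain how the present proof differs from them.

Let $n\ge2$ and let $P$ be a real homogeneous polynomial of degree $m\ge2$ on $\R^n$ such that
\begin{equation}\label{P}
P(\xi)>0\quad\text{and}\quad \det P''(\xi)\ne0\qquad\text{for }\xi\ne0.
\end{equation}
Put $H_0=P(D)$, where $D=-i\nabla$, and $\Sigma=\{P=1\}$. The Bochner-Riesz means of order $-\alpha$ are
\[
S^{-\alpha}_\lambda(H_0)=\frac1{\Gamma(1-\alpha)}\Big(1-\frac{H_0}\lambda\Big)_+^{-\alpha},\qquad\lambda>0,
\]
defined by analytic continuation when $\alpha\ge1$. Suppose that
\begin{equation}\label{alpha}
\tfrac12\le\alpha<\tfrac{n+1}2\ \text{ if } n\ge3,\qquad 0<\alpha<\tfrac32\ \text{ if } n=2,
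\end{equation}
and that $1\le p,q\le\infty$ satisfy
\begin{equation}\label{pq}
\min\Big(\frac1p-\frac12,\ \frac12-\frac1q\Big)>\frac{2\alpha-1}{2n},\qquad \frac1p-\frac1q>\frac{2\alpha}{n+1}.
\end{equation}
Sikora, Yan and Yao \cite[Theorem 4.1]{SYY} proved that $S_\lambda^{-\alpha}(H_0)$ then maps $L^p$ to $L^q$, and that
\[
\|(H_0-z)^{-\alpha}\|_{p\to q}\le C|z|^{\frac nm(\frac1p-\frac1q)-\alpha}
\]
under the additional Sobolev condition on $(p,q)$. The full statement is Theorem \ref{main} below. It extends the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS} for the Laplacian, and it is the basis of the results of \cite{SYY} on $P(D)+V$. The abstract multiplier theorems in the first part of \cite{SYY} are a separate matter, which we do not treat.

The proof in \cite{SYY} expands the kernel by stationary phase and then applies the oscillatory integral theorems of Carleson-Sj\"olin, H\"ormander and Stein \cite{CS,Ho2,St}. For $\alpha\ge1/2$ a lighter route is known. One splits the singularity into dyadic pieces with suitable cancellation, and interpolates a kernel bound with the Stein-Tomas theorem. See Guti\'errez \cite{Gu}, Cho, Kim, Lee and Shim \cite{CKLS}, Kwon and Lee \cite{KL}, and, for general surfaces, Mandel and Schippa \cite{MS}. These papers also contain endpoint results, which are not part of the theorem considered here.

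That route does not give the range \eqref{pq} when $n=2$ and $\alpha<1/2$, a case settled for the circle by Bak \cite{Bak}. As $\alpha\to0$ this range approaches $p=q=4$, so one meets the planar Bochner-Riesz problem. The proofs of it known to us use either the $L^4$ theory of oscillatory integral operators \cite{CS,Ho2}, or a decomposition into caps followed by Kakeya or square function estimates \cite{Fe,Co,Se,CaSe}.

Our proof rests on two observations. The first is that near a point where $\Sigma$ is a graph $\xi_n=\varphi(\xi')$,
\[
(P(\xi)-1-i\varepsilon)^{-\alpha}=\int_0^\infty t^{\alpha-1}A_t(\xi)\,e^{-it(\xi_n-\varphi(\xi'))}\,dt,
\]
with amplitudes $A_t$ that are smooth uniformly in $t$ and $\varepsilon$. Only the size of $t^{\alpha-1}$ will matter. Thus all $\alpha$ and $\varepsilon$ are treated at once, and the theorem reduces to space-time bounds for $e^{it\varphi(D)}$. For $n\ge3$ the dispersive and Strichartz bounds suffice, and each takes a few lines.

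The second observation is the main one, and it disposes of the plane. Expanding the fourth power of the $L^4$ norm of $e^{it\varphi(D)}g$ over a time interval of length $2^j$ produces a four-linear multiplier. It is a smooth cutoff to the hyperbolic cross $|uv|\lesssim2^{-j}$, and hence a sum of $j+1$ bump functions on boxes parallel to the axes. Each of these is estimated by H\"older's inequality. This is Lemma \ref{L4}. Its conclusion is of a known type, with the logarithm of C\'ordoba's estimate \cite{Co}, but we are not aware of this proof in the literature.

Several ingredients are borrowed. Treating one space variable as time is classical; for uniform resolvent estimates it is used by Burq, Dos Santos Ferreira and Krupchyk \cite{BDK}. Freezing one variable goes back to \cite{CS,Ho2}, and the link between Bochner-Riesz means and space-time Schr\"odinger estimates is familiar from \cite{Ro,RS}. Lemma \ref{Str} is the $TT^*$ argument of Tomas and Strichartz \cite{To,Str}, in its usual dispersive form. The pairing of frequencies in $L^4$ is Fefferman's \cite{Fe}, and a dyadic splitting by their separation appears in \cite{Se,CaSe}. The factorisation \eqref{Q} is standard for dispersive equations, and expanding a multilinear symbol in exponentials is a device of Coifman and Meyer \cite{CM}.

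Section \ref{s2} fixes notation. Section \ref{s3} contains the space-time estimates, and Section \ref{s4} deduces the theorem. Section \ref{s5} is an application to $P(D)+V$. Apart from basic Fourier analysis, we use only the Riesz-Thorin theorem and the Hardy-Littlewood-Sobolev inequality.

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the exponents and on fixed functions, but not on $j$, $t$, $\varepsilon$, $z$ or $\lambda$.

\section{Preliminaries}\label{s2}

Our Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, with inverse $f\mapsto\check f$. For a multiplier $a$ on $\R^n$ we put $\|a\|_{p,q}=\|a(D)\|_{p\to q}$. This norm is invariant under rotations, and
\begin{equation}\label{sym}
\|a\|_{p,q}=\|\bar a\|_{p,q}=\|a\|_{q',p'},\qquad \|a(\cdot/r)\|_{p,q}=r^{n(\frac1p-\frac1q)}\|a\|_{p,q}.
\end{equation}

A family of functions is \emph{bounded in} $C_0^\infty$ if its members are supported in one compact set and each derivative is bounded uniformly over the family. For such a family, integration by parts and Young's inequality give, uniformly,
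\begin{equation}\label{bump}
|\check a(y)|\le C_N(1+|y|)^{-N}\ \text{ for all }N,\qquad \|a\|_{p,q}\lesssim1\ \text{ for }1\le p\le q\le\infty.
\end{equation}

The Hardy-Littlewood-Sobolev inequality \cite[Chapter VIII]{St} states that convolution with $|x|^{s-n}$ maps $L^p(\R^n)$ to $L^q(\R^n)$ if $1<p<q<\infty$ and $1/p-1/q=s/n$. It enters through the following standard lemma.

\begin{lemma}\label{tail}
Let $s>0$ and $|\partial^\beta a(\xi)|\le C_\beta(1+|\xi|)^{-s-|\beta|}$ for all $\beta$. Then $\|a\|_{p,q}\lesssim1$ if $0\le1/p-1/q<s/n$, and also if $1/p-1/q=s/n$ and $1<p<q<\infty$. If $s<n$, then $|\check a(x)|\lesssim|x|^{s-n}$.
\end{lemma}

\begin{proof}
Write $a=\sum_{j\ge0}a_j$ by a dyadic partition of unity, so that the functions $2^{js}a_j(2^j\cdot)$ are bounded in $C_0^\infty$. By \eqref{sym} and \eqref{bump},
\[
\|a_j\|_{p,q}\lesssim2^{j(\frac np-\frac nq-s)},\qquad |\check a_j(x)|\lesssim2^{j(n-s)}(1+2^j|x|)^{-n}.
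\]
Summing in $j$ gives the first and the last assertion. The last implies the second, by the Hardy-Littlewood-Sobolev inequality.
\end{proof}

\section{Space-time estimates and dyadic multipliers}\label{s3}

Let $d=n-1$ and let $\Omega\subset\R^d$ be an open ball of diameter at most $1$. Let $\varphi$ be real and smooth near $\overline\Omega$, and suppose that for some $c>0$
\begin{equation}\label{curv}
|\nabla\varphi(\eta)-\nabla\varphi(\zeta)|\ge c|\eta-\zeta|,\qquad\eta,\zeta\in\Omega.
\end{equation}
This holds on every small enough ball centred at a point where $\varphi''$ is invertible. For $b\in C_0^\infty(\Omega)$ and $j=0,1,2,\dots$ put
\[
U(t)=b(D)e^{it\varphi(D)},\qquad I_j=[2^j,2^{j+1}],\qquad \|Ug\|_{q;j}=\|U(t)g(x)\|_{L^q(\R^d\times I_j)}.
\]

\subsection{Dispersive and Strichartz estimates}

\begin{lemma}\label{disp}
For $2\le q\le\infty$ we have $\|U(t)\|_{q'\to q}\lesssim(1+|t|)^{-d(\frac12-\frac1q)}$.
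\end{lemma}

\begin{proof}
The case $q=2$ is Plancherel's theorem, so by interpolation we may take $q=\infty$. The kernel $K_t$ of $U(t)$ satisfies
\[
|K_t(x)|^2\le\int_{|h|\le1}\Big|\int e^{it(\varphi(\eta+h)-\varphi(\eta))}\,b(\eta+h)\overline{b(\eta)}\,d\eta\Big|\,dh.
\]
On the support of the amplitude, $(\varphi(\eta+h)-\varphi(\eta))/|h|$ has bounded $\eta$-derivatives of all orders, and its gradient has length at least $c$. Integration by parts bounds the inner integral by $C(1+|t||h|)^{-d-1}$. Hence $|K_t(x)|^2\lesssim(1+|t|)^{-d}$.
\end{proof}

\begin{lemma}\label{Str}
If $q=2(n+1)/(n-1)$, then $\|Ug\|_{q;j}\lesssim(1+j)^{1/q}\|g\|_2$.
\end{lemma}

\begin{proof}
The square of the best constant is the $L^{q'}\to L^q$ norm, on $\R^d\times I_j$, of
\[
F\mapsto\int_{I_j}U(t)U(s)^*F(\cdot,s)\,ds.
\]
Since $d(1/2-1/q)=2/q$, Lemma \ref{disp} with $|b|^2$ in place of $b$ gives $\|U(t)U(s)^*\|_{q'\to q}\lesssim(1+|t-s|)^{-2/q}$. Now apply Young's inequality in $t$. The norm of $(1+|t|)^{-2/q}$ in $L^{q/2}([-2^j,2^j])$ is $O((1+j)^{2/q})$.
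\end{proof}

\subsection{The $L^4$ estimate in the plane}

\begin{lemma}\label{L4}
If $n=2$, then $\|Ug\|_{4;j}^4\lesssim(1+j)\,2^j\|g\|_4^4$.
\end{lemma}

\begin{proof}
Let $g$ be a Schwartz function. Put
\[
G(\eta,u,v)=\hat g(\eta)\,\hat g(\eta+u+v)\,\overline{\hat g(\eta+u)\,\hat g(\eta+v)},
\]
and define $B(\eta,u,v)$ in the same way with $b$ in place of $\hat g$. On the support of $B$ all four points lie in the interval $\Omega$. So there $|u|,|v|\le1$ and
\begin{equation}\label{Q}
\varphi(\eta)+\varphi(\eta+u+v)-\varphi(\eta+u)-\varphi(\eta+v)=uv\,Q(\eta,u,v),
\end{equation}
where $Q=\int_0^1\!\int_0^1\varphi''(\eta+ru+sv)\,dr\,ds$. All derivatives of $Q$ are bounded. Also $|Q|\ge c$, because $|\varphi''|\ge c$ on $\Omega$ by \eqref{curv}, so that $\varphi''$ has constant sign. Plancherel's theorem for $(U(t)g)^2$ gives
\[
\int_\R|U(t)g|^4\,dx=(2\pi)^{-3}\int_{\R^3}e^{ituvQ}\,B\,G.
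\]
Fix a Schwartz function $w\ge0$ such that $w\ge1$ on $[1,2]$ and $W(s)=\int w(t)e^{its}dt$ has compact support. Multiplying by $w(2^{-j}t)$ and integrating in $t$, we get
\begin{equation}\label{form}
\|Ug\|_{4;j}^4\le2^j(2\pi)^{-3}\int_{\R^3}M\,G,\qquad M=W(2^juvQ)\,B.
\end{equation}

\smallskip\noindent{\it Reduction to $\|\check M\|_1$.}
Insert $M=\int\check M(y)e^{-i(y_1\eta+y_2u+y_3v)}dy$ in \eqref{form}. With $y_0=y_1-y_2-y_3$ we have
\[
y_1\eta+y_2u+y_3v=y_0\eta+y_2(\eta+u)+y_3(\eta+v),
\]
so the exponential merely translates three of the four copies of $g$:
\[
(2\pi)^{-3}\int_{\R^3} e^{-i(y_1\eta+y_2u+y_3v)}G=\int_\R g(x-y_0)\,g(x)\,\overline{g(x+y_2)\,g(x+y_3)}\,dx.
\]
By H\"older's inequality this is at most $\|g\|_4^4$ in modulus. Hence
\[
\|Ug\|_{4;j}^4\le2^j\|\check M\|_1\|g\|_4^4.
\]

\smallskip\noindent{\it Estimate of $\|\check M\|_1$.}
Take $\theta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $\theta_l(u)=\theta(u)-\theta(2u)$ for $0\le l<j$, and $\theta_j=\theta$. Then $M=\sum_{l=0}^j\theta_l(2^lu)M$. The substitution $(u,v)\to(2^{-l}u,2^{l-j}v)$ does not change the $L^1$ norm of the inverse Fourier transform, and it turns the $l$-th term into
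\[
\theta_l(u)\;W\big(uv\,Q(\eta,2^{-l}u,2^{l-j}v)\big)\;B(\eta,2^{-l}u,2^{l-j}v).
\]
These functions are bounded in $C_0^\infty(\R^3)$, uniformly in $0\le l\le j$. Indeed, on their supports $\eta\in\Omega$ and $|u|\le2$. If $l<j$, then $|u|\ge1/2$ and the factor $W$ forces $|v|\le C$. If $l=j$, the factor $B$ forces $|v|\le1$. The derivatives are bounded because $2^{-l}\le1$ and $2^{l-j}\le1$. Now \eqref{bump} gives $\|\check M\|_1\lesssim1+j$.
\end{proof}

\subsection{Estimates for the dyadic multipliers}

Write $\xi=(\xi',\xi_n)\in\R^d\times\R$. For $1\le p\le q\le\infty$ define
\[
\gamma(p,q)=\min\Big\{\frac{n+1}2\Big(\frac1p-\frac1q\Big),\ \ \frac np-\frac{n-1}2,\ \ \frac n{q'}-\frac{n-1}2\Big\}.
\]
Then $\gamma(p,q)\le(n+1)/2$, and \eqref{pq} says exactly that $\alpha<\gamma(p,q)$. Put $\gamma_n=1/2$ for $n\ge3$ and $\gamma_2=0$.

\begin{proposition}\label{dyadic}
Let the functions $a_t$, $t\in I_j$, depend continuously on $t$ and lie in a fixed bounded subset of $C_0^\infty(\Omega\times\R)$. Put
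\[
\mu_j(\xi)=\int_{I_j}a_t(\xi)\,e^{-it(\xi_n-\varphi(\xi'))}\,dt.
\]
If $\gamma=\gamma(p,q)\ge\gamma_n$, then $\|\mu_j\|_{p,q}\lesssim(1+j)\,2^{j(1-\gamma)}$.
\end{proposition}

\begin{proof}
Choose $b\in C_0^\infty(\Omega)$ with $b(\xi')=1$ on the common support of the $a_t$. Suppose first that
\begin{equation}\label{line}
\frac1p=\frac{n-1+2\gamma}{2n},\qquad\frac1q=\frac1p-\frac{2\gamma}{n+1},\qquad\gamma_n\le\gamma\le\frac{n+1}2.
\end{equation}
For these exponents
\begin{equation}\label{slice}
\|Ug\|_{q;j}\lesssim(1+j)^{1/q}\,2^{j(\frac1p-\gamma)}\|g\|_p.
\end{equation}
Indeed, at $\gamma=(n+1)/2$ this is Lemma \ref{disp} with $q=\infty$. At $\gamma=\gamma_n$ it is Lemma \ref{Str} if $n\ge3$ and Lemma \ref{L4} if $n=2$. All exponents are affine in $\gamma$, so the Riesz-Thorin theorem gives the remaining cases.

Let $|k|\le1$ on $I_j$ and $k=0$ elsewhere. The operator $T$ with multiplier $b(\xi')\int k(t)e^{-it(\xi_n-\varphi(\xi'))}dt$ is
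\[
Tf(\cdot,x_n)=\int k(x_n-s)\,U(x_n-s)f(\cdot,s)\,ds.
\]
H\"older's inequality in $s$ gives
\[
|Tf(\cdot,x_n)|^p\le2^{j(p-1)}\int_{x_n-s\in I_j}|U(x_n-s)f(\cdot,s)|^p\,ds.
\]
Taking norms in $L^{q/p}(\R^n)$ and using Minkowski's inequality, we get
\[
\|Tf\|_q^p\le2^{j(p-1)}\int_\R\|Uf(\cdot,s)\|_{q;j}^p\,ds.
\]
So $\|T\|_{p\to q}\lesssim(1+j)2^{j(1-\gamma)}$ by \eqref{slice}. Now write
\[
a_t(\xi)=b(\xi')\int\check a_t(y)e^{-iy\cdot\xi}\,dy,\qquad|\check a_t(y)|\lesssim(1+|y|)^{-n-1}.
\]
This expresses $\mu_j(D)$ as an average, with an integrable weight in $y$, of operators $T$ composed with translations. The proposition follows in the case \eqref{line}.

By \eqref{sym} and the Riesz-Thorin theorem, the same bound holds for every pair $(p_1,q_1)$ on the segment joining \eqref{line} to its dual. This segment is given by
\[
\frac1{p_1},\ \frac1{q_1'}\ge\frac{n-1+2\gamma}{2n},\qquad\frac1{p_1}+\frac1{q_1'}=1+\frac{2\gamma}{n+1},
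\]
and it is not empty since $\gamma\le(n+1)/2$. A general pair with $\gamma(p,q)=\gamma$ satisfies these relations with $\ge$ in place of $=$. Decreasing $1/p$ and $1/q'$, we therefore reach a pair on the segment with $p\le p_1$ and $q_1\le q$. Finally, $\mu_j=\rho\mu_j\rho$ for a fixed $\rho\in C_0^\infty(\R^n)$, so $\|\mu_j\|_{p,q}\lesssim\|\mu_j\|_{p_1,q_1}$ by \eqref{bump}.
\end{proof}

\section{Uniform Sobolev inequalities for $P(D)$}\label{s4}

As in \cite{SYY}, the notation $z\in\C^\pm\setminus\{0\}$ means that $z\in\C\setminus[0,\infty)$, or that $z=\lambda\pm i0$ with $\lambda>0$. Complex powers are taken with the principal branch.

\begin{theorem}\label{main}
Assume \eqref{P}, \eqref{alpha} and \eqref{pq}. Let $\psi\in C_0^\infty(\R)$ be supported in $[-4,4]$ and equal to $1$ on $[-2,2]$. Then for all $z\in\C^\pm\setminus\{0\}$ and $\lambda>0$,
\begin{align}
\|(H_0-z)^{-\alpha}\psi(H_0/|z|)\|_{p\to q}&\le C|z|^{\frac nm(\frac1p-\frac1q)-\alpha},\label{local}\\
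\|S_\lambda^{-\alpha}(H_0)\|_{p\to q}&\le C\lambda^{\frac nm(\frac1p-\frac1q)}.\label{BR}
\end{align}
Suppose also that either $m\alpha>n$, or $1/p-1/q\le m\alpha/n$ with $p\ne1$ and $q\ne\infty$. Then
\begin{equation}\label{global}
\|(H_0-z)^{-\alpha}\|_{p\to q}\le C|z|^{\frac nm(\frac1p-\frac1q)-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
First let $z\notin[0,\infty)$. By homogeneity and \eqref{sym}, the two sides of \eqref{local} and \eqref{global} scale alike under $z\mapsto rz$, and we may assume $\Im z\ge0$. So it is enough to consider
\[
\text{(a)}\ \ |z|=1,\ \ \pi/4\le\arg z\le\pi;\qquad\qquad\text{(b)}\ \ z=1+i\varepsilon,\ \ 0<\varepsilon\le1.
\]

\smallskip\noindent{\it The part away from $\Sigma$.}
On the support of $1-\psi(P/|z|)$ we have $|P-z|\ge P/2\ge1$. Thus $(1-\psi(P/|z|))(P-z)^{-\alpha}$ satisfies the hypothesis of Lemma \ref{tail} with $s=m\alpha$, uniformly in $z$. So \eqref{global} follows from \eqref{local}.

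In case (a) the functions $\psi(P/|z|)(P-z)^{-\alpha}$ are bounded in $C_0^\infty$, which gives \eqref{local}. In case (b) the same is true once a fixed neighbourhood of $\Sigma$ is smoothly cut out. By a partition of unity, it remains to show that
\begin{equation}\label{cap}
\sup_{0<\varepsilon\le1}\|\chi\,(P-1-i\varepsilon)^{-\alpha}\|_{p,q}<\infty
\end{equation}
when $\chi\in C_0^\infty$ is supported sufficiently near a given point of $\Sigma$.

\smallskip\noindent{\it The part near $\Sigma$.}
By Euler's identity $\xi\cdot\nabla P=mP$, we may rotate so that $\partial_nP>0$ at this point. Near it $\Sigma$ is a graph $\xi_n=\varphi(\xi')$, and
\[
P(\xi)-1=h(\xi)\,(\xi_n-\varphi(\xi'))\qquad\text{with $h$ smooth and positive.}
\]
The vector $\xi$ is transversal to the tangent plane of $\Sigma$, and is $P''$-orthogonal to it since $P''(\xi)\xi=(m-1)\nabla P(\xi)$. So by \eqref{P} the form $P''$ is non-degenerate on that plane. Differentiating $P(\xi',\varphi(\xi'))=1$ twice identifies this restriction with $-(\partial_nP)\varphi''$. Hence $\varphi''$ is invertible, and we may assume that $\chi\in C_0^\infty(\Omega\times\R)$ with $\Omega$ as in \eqref{curv}.

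For real $\sigma$ and $\delta>0$, Euler's integral for the Gamma function reads
\[
(\sigma-i\delta)^{-\alpha}=c_\alpha\int_0^\infty t^{\alpha-1}e^{-\delta t}e^{-it\sigma}\,dt,\qquad c_\alpha=\frac{e^{i\pi\alpha/2}}{\Gamma(\alpha)}.
\]
Taking $\sigma=\xi_n-\varphi(\xi')$ and $\delta=\varepsilon/h(\xi)$, we obtain
\begin{equation}\label{rep}
\chi\,(P-1-i\varepsilon)^{-\alpha}=\int_0^\infty t^{\alpha-1}A_t(\xi)\,e^{-it(\xi_n-\varphi(\xi'))}\,dt,
\end{equation}
where $A_t=c_\alpha\chi h^{-\alpha}e^{-\varepsilon t/h}$. Each derivative of $A_t$ is at most $C(1+\varepsilon t)^Ne^{-\varepsilon t/C}$ for some $C$ and $N$. So the $A_t$ are bounded in $C_0^\infty(\Omega\times\R)$, uniformly in $t$ and $\varepsilon$.

Since $\alpha>0$, the integral over $(0,1)$ in \eqref{rep} is bounded in $C_0^\infty$. On $I_j$ we apply Proposition \ref{dyadic} to $a_t=(2^{-j}t)^{\alpha-1}A_t$. This is allowed because $\gamma=\gamma(p,q)>\alpha\ge\gamma_n$. For fixed $\varepsilon$ the integral \eqref{rep} converges uniformly in $\xi$, and therefore
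\[
\|\chi\,(P-1-i\varepsilon)^{-\alpha}\|_{p,q}\lesssim1+\sum_{j\ge0}(1+j)\,2^{j(\alpha-\gamma)}<\infty.
\]
This proves \eqref{cap}.

\smallskip\noindent{\it Boundary values and Bochner-Riesz means.}
As $\varepsilon\downarrow0$, the functions $(s\mp i\varepsilon)^{-\alpha}$ converge to distributions $(s\mp i0)^{-\alpha}$ which are entire in $\alpha$; see \cite[Section 3.2]{Ho}. Since $\nabla P\ne0$ on $\{P=\lambda\}$, the multipliers $(P-\lambda\mp i\varepsilon)^{-\alpha}$ converge as tempered distributions. Testing against Schwartz functions extends \eqref{local} and \eqref{global} to $z=\lambda\pm i0$.

Next,
\[
(s-i0)^{-\alpha}-(s+i0)^{-\alpha}=\frac{2\pi i}{\Gamma(\alpha)}\cdot\frac{(-s)_+^{-\alpha}}{\Gamma(1-\alpha)}.
\]
For $0<\alpha<1$ this is the reflection formula, and for other $\alpha$ it follows by analytic continuation. The right side is supported in $s\le0$, so
\[
S_\lambda^{-\alpha}(H_0)=\frac{\lambda^\alpha\Gamma(\alpha)}{2\pi i}\big[(H_0-\lambda-i0)^{-\alpha}-(H_0-\lambda+i0)^{-\alpha}\big]\psi(H_0/\lambda).
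\]
Thus \eqref{BR} follows from \eqref{local}.
\end{proof}

\begin{remark}\rm
In \cite{SYY} the bound \eqref{BR} is printed with an extra factor $\lambda^{-\alpha}$, which belongs to the normalisation $(\lambda-H_0)_+^{-\alpha}/\Gamma(1-\alpha)$. The two statements agree at $\lambda=1$, and the power of $\lambda$ is dictated by \eqref{sym}. For $\alpha=1$, Theorem \ref{main} gives the resolvent and spectral measure estimates of \cite[Corollary 4.2]{SYY}.
\end{remark}

\section{Application: restriction type estimates for $P(D)+V$}\label{s5}

Let $n>m$ and $V\ge0$, and let $H=H_0+V$ be the form sum, with spectral resolution $E_H$. The next result is \cite[Theorem 5.8]{SYY}, in integrated form and without the condition $p<n/m$ imposed there. The proof is a standard perturbation argument (compare \cite{HYZ}), and its second half follows \cite{SYY}.

\begin{theorem}
Assume \eqref{P}. There is $c_0>0$ with the following property. If
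\[
\|V\|_{n/m}+\sup_y\int\frac{V(x)}{|x-y|^{n-m}}\,dx\le c_0,
\]
and if $1\le p<2(n+1)/(n+3)$ and $\kappa=\frac nm(\frac1p-\frac1{p'})$, then
\begin{equation}\label{restr}
\|E_H(I)\|_{p\to p'}\le C|I|\,\lambda^{\kappa-1}
\end{equation}
for all $\lambda>0$ and all intervals $I\subset[\lambda,2\lambda]$.
\end{theorem}

\begin{proof}
Put $p_*=2n/(n+m)$. For $z\notin[0,\infty)$ let $R_0=R_0(z)=(H_0-z)^{-1}$ and $R=R(z)=(H-z)^{-1}$. By \eqref{global} with $\alpha=1$, the norm $\|R_0\|_{p_*\to p_*'}$ is bounded uniformly in $z$. Multiplication by $V$ maps $L^{p_*'}$ to $L^{p_*}$ with norm at most $c_0$. So $\|VR_0\|_{p_*\to p_*}\le1/2$ if $c_0$ is small.

By Lemma \ref{tail}, $W^{m/2,2}\subset L^{p_*'}$ and $L^{p_*}\subset W^{-m/2,2}$. Hence $W^{m/2,2}$ is the form domain of $H$, and $(H-z)R_0=1+VR_0$ on $L^{p_*}$. It follows that on $L^{p_*}$
\begin{equation}\label{pert}
R=R_0(1+VR_0)^{-1}=R_0-R_0(1+VR_0)^{-1}VR_0.
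\end{equation}

\smallskip\noindent{\it The case $p\ge p_*$.}
Estimate \eqref{global} with $\alpha=1$ applies to the pairs $(p,p')$, $(p,p_*')$ and $(p_*,p')$. It gives $C|z|^{\kappa-1}$ for the first and $C|z|^{(\kappa-1)/2}$ for the other two. By \eqref{pert}, $\|R(z)\|_{p\to p'}\lesssim|z|^{\kappa-1}$. If $I$ has midpoint $s$ and length $\varepsilon>0$, the spectral theorem yields
\[
\|E_H(I)f\|_2^2\le2\varepsilon\,\Im\langle R(s+i\varepsilon)f,f\rangle\lesssim|I|\,\lambda^{\kappa-1}\|f\|_p^2.
\]
This is equivalent to \eqref{restr}, since $E_H(I)$ is an orthogonal projection.

\smallskip\noindent{\it The case $p<p_*$.}
By Lemma \ref{tail} and scaling, the kernel of $R_0(-\lambda)$ is bounded by $C|x|^{m-n}$. So $\|VR_0(-\lambda)\|_{1\to1}\le1/2$ if $c_0$ is small, and the Neumann series for $(1+VR_0(-\lambda))^{-1}$ converges on $L^1$ as well. Then \eqref{pert} and Lemma \ref{tail} give
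\[
\|\lambda R(-\lambda)\|_{r\to s}\lesssim\lambda^{\frac nm(\frac1r-\frac1s)},\qquad0\le\frac1r-\frac1s<\frac mn,
\]
first for $r=1$, and then for all $r$ by duality and interpolation. Iterating, we find an integer $k$ such that $J=(\lambda R(-\lambda))^k$ maps $L^p$ to $L^{p_*}$ with norm $O(\lambda^{(\kappa-1)/2})$. By the spectral theorem and the case $p=p_*$,
\[
\|E_H(I)f\|_2^2\le9^k\|E_H(I)Jf\|_2^2\lesssim|I|\,\|Jf\|_{p_*}^2\lesssim|I|\,\lambda^{\kappa-1}\|f\|_p^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak} J.-G. Bak, Sharp estimates for the Bochner-Riesz operator of negative order in $\R^2$, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), 1977--1986.

\bibitem{BDK} N. Burq, D. Dos Santos Ferreira and K. Krupchyk, From semiclassical Strichartz estimates to uniform $L^p$ resolvent estimates on compact manifolds, arXiv:1507.02307.

\bibitem{CaSe} A. Carbery and A. Seeger, Mollified disc multipliers, arXiv:2609.32919.

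\bibitem{CS} L. Carleson and P. Sj\"olin, Oscillatory integrals and a multiplier problem for the disc, {\it Studia Math.} {\bf 44} (1972), 287--299.

\bibitem{CKLS} Y. Cho, Y. Kim, S. Lee and Y. Shim, Sharp $L^p$-$L^q$ estimates for Bochner-Riesz operators of negative index in $\R^n$, $n\ge3$, {\it J. Funct. Anal.} {\bf 218} (2005), 150--167.

\bibitem{CM} R. Coifman and Y. Meyer, {\it Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque {\bf 57} (1978).

\bibitem{Co} A. C\'ordoba, A note on Bochner-Riesz operators, {\it Duke Math. J.} {\bf 46} (1979), 505--511.

\bibitem{Fe} C. Fefferman, A note on spherical summation multipliers, {\it Israel J. Math.} {\bf 15} (1973), 44--52.

\bibitem{Gu} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg-Landau equation, {\it Math. Ann.} {\bf 328} (2004), 1--25.

\bibitem{Ho2} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, {\it Ark. Mat.} {\bf 11} (1973), 1--11.

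\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HYZ} S. Huang, X. Yao and Q. Zheng, Remarks on $L^p$-limiting absorption principle of Schr\"odinger operators and applications to spectral multiplier theorems, arXiv:1607.02752.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, {\it Duke Math. J.} {\bf 55} (1987), 329--347.

\bibitem{KL} Y. Kwon and S. Lee, Sharp resolvent estimates outside of the uniform boundedness range, arXiv:1810.09740.

\bibitem{MS} R. Mandel and R. Schippa, Time-harmonic solutions for Maxwell's equations in anisotropic media and Bochner-Riesz estimates with negative index for non-elliptic surfaces, arXiv:2103.17176.

\bibitem{Ro} K. M. Rogers, A local smoothing estimate for the Schr\"odinger equation, {\it Adv. Math.} {\bf 219} (2008), 2105--2122.

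\bibitem{RS} K. M. Rogers and A. Seeger, Endpoint maximal and smoothing estimates for Schr\"odinger equations, arXiv:0810.4651.

\bibitem{Se} A. Seeger, Endpoint inequalities for Bochner-Riesz multipliers in the plane, {\it Pacific J. Math.} {\bf 174} (1996), 543--553.

\bibitem{SYY} A. Sikora, L. Yan and X. Yao, Spectral multipliers, Bochner-Riesz means and uniform Sobolev inequalities for elliptic operators, arXiv:1506.04883.

\bibitem{St} E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Str} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, {\it Duke Math. J.} {\bf 44} (1977), 705--714.

\bibitem{To} P. A. Tomas, A restriction theorem for the Fourier transform, {\it Bull. Amer. Math. Soc.} {\bf 81} (1975), 477--478.

\end{thebibliography}
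\end{document}
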